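\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
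\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\off}[2]{\begin{bmatrix}0&#1\\#2&0\end{bmatrix}}

\title{Initial Value Problems for the Defocusing NLS Equation\\ without Conditions at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rectangular matrix defocusing nonlinear Schr\"odinger equation is studied with no restriction on the behaviour of solutions at spatial infinity. First, we consider solutions on a semi-strip whose boundary values have Taylor expansions at the corner, and whose Dirichlet, Neumann or Robin value lies in a given Denjoy--Carleman class. They are determined by their initial conditions if and only if the class is quasi-analytic. The proof rests on the fact that the Weyl function of every solution evolves by the usual linear-fractional transformation. This also gives uniqueness for the initial-boundary value problems. Next, we prove that a distributional solution on the line which merely belongs to $L^3_{\loc}$ is determined by its initial value.
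\end{abstract}

\section{Introduction}

Uniqueness theorems for dispersive equations on unbounded domains normally include a condition at infinity, such as decay, periodicity or boundedness. For linear equations some condition is unavoidable. For instance, Tychonoff's series $\sum_k(-2\I)^kf^{(k)}(t)x^{2k+1}/(2k+1)!$ with $f=\exp(-t^{-2})$ solves $2w_t=\I w_{xx}$ and vanishes both for $t=0$ and for $x=0$. Conditions at infinity are also built into the inverse scattering and inverse spectral transforms for initial-boundary value problems (see, e.g., \cite{FIS,SaL,Sa15}).

In this paper we show that no such condition is needed for uniqueness in the case of the defocusing nonlinear Schr\"odinger (dNLS) equation
\begin{equation}\label{nls}
2v_t=\I(v_{xx}-2vv^*v),
\end{equation}
where $v$ is an $m_1\times m_2$ matrix function. This equation is the compatibility condition \cite{ZS} of the systems $y_x=Gy$ and $y_t=Fy$ with
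\begin{gather*}
G=\I(zj+jV),\qquad F=-\I z^2j-\I zjV-\tfrac12V_x-\tfrac{\I}2jV^2,\\
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\qquad V=\off{v}{v^*}.
\end{gather*}
By a \emph{solution on the semi-strip} $\cD=[0,\infty)\times[0,a)$ we mean a continuously differentiable $v$ such that $v_{xx}$ exists and \eqref{nls} holds. We take $a<\infty$. The uniqueness statements for $a=\infty$ follow by restriction.

Our starting point is a theorem of A.L.~Sakhnovich \cite[Theorem~3.5]{Sa16}, see also \cite[Theorem~5.11]{SaS}. It says that a solution on $\cD$ is determined by $v(x,0)$ under three assumptions:
\begin{enumerate}
\item[(i)] $v$ is bounded on $[0,\infty)\times[0,t]$ for each $t<a$;
\item[(ii)] for each $k$, $v$ has $k$ continuous $x$-derivatives in some neighbourhood of the corner;
\item[(iii)] the entries of both $v(0,t)$ and $v_x(0,t)$ belong to given quasi-analytic classes.
\end{enumerate}
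In Theorem~\ref{main} we remove (i) and (ii) and impose (iii) on a single boundary value. The other one need only have a Taylor expansion at $t=0$. We also show that quasi-analyticity is necessary, and that the Taylor expansion cannot be replaced by any finite smoothness.

The main new fact is that the equation itself limits growth. Every solution satisfies $|v|\lesssim x$ in a mean-square sense, and this is just enough to recover the evolution of the Weyl function. Consequently, every solution on $\cD$ is determined by its initial condition and one boundary condition (Theorem~\ref{ibvp}). On the line we can dispense with smoothness as well. Uniqueness holds in $L^3_{\loc}$, that is, whenever the cubic term is locally summable (Theorem~\ref{cauchy}). To our knowledge these results are new already in the scalar case. They all use the defocusing sign.

Section~\ref{s2} collects facts on Weyl functions and the auxiliary systems. Section~\ref{s3} contains the growth bound and the evolution theorem. Section~\ref{s4} deals with boundary conditions, and Section~\ref{s5} with weak solutions on the line.

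We write $m=m_1+m_2$, $z=\xi+\I\eta$, $\BC_+=\{\eta>0\}$ and $\BR_+=(0,\infty)$. The symbol $|\cdot|$ denotes the Euclidean or Hilbert--Schmidt norm, and $\|\cdot\|$ the operator norm. Block decompositions correspond to that of $j$. When two solutions $v$ and $\wt v$ are compared, a tilde marks the objects attached to $\wt v$.

\section{Preliminaries}\label{s2}

\subsection{Dirac system and Weyl function}

Let $v=v(x)$ be locally summable. We denote by $u(x,x';z)$ the solution of $u_x=Gu$ with $u(x',x';z)=I_m$, and put $u(x,z)=u(x,0;z)$. We shall use the following known result.

\begin{Proposition}[\cite{FKRS}, {\cite[Theorem~4.4]{SaI}}]\label{weyl}
For $z\in\BC_+$ there is a unique $m_2\times m_1$ matrix $\vp(z)$ such that the columns of $u(x,z)\col{I}{\vp(z)}$ belong to $L^2(\BR_+)$. This \emph{Weyl function} is holomorphic and contractive. A locally square summable $v$ on $[0,\infty)$ is uniquely determined by $\vp$.
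\end{Proposition}

For a nonzero vector solution of $y_x=Gy$ we put
\begin{gather*}
N=|y|^2,\quad E=y^*jy,\quad \ell=\log N,\quad \nu=E/N,\quad \mu=\sqrt{1-\nu^2},\\
\gamma=y^*Vy/N,\quad \gamma_1=\I y^*jVy/N.
\end{gather*}
Then $|\gamma|,|\gamma_1|\le|v|\mu$. Since $G^*j+jG=-2\eta I$ and $G+G^*=-2\eta j+2\I jV$, we have
\begin{equation}\label{xid}
E_x=-2\eta N,\qquad \ell_x=-2\eta\nu+2\gamma_1,\qquad \nu_x=-2\eta\mu^2-2\nu\gamma_1 .
\end{equation}

\begin{Lemma}\label{basic}
Let $z\in\BC_+$.

{\rm(a)} The conditions $y\in L^2(\BR_+)$, $E\ge0$ on $\BR_+$, and $y(0)\in\operatorname{Ran}\col{I}{\vp}$ are equivalent. They imply $\int_L^\infty N\,dx\le(2\eta)^{-1}\E^{-2\eta L}E(0)$.

{\rm(b)} The function $p(x)=\begin{bmatrix}-\vp&I\end{bmatrix}u(x,z)^{-1}$ satisfies $\int_0^\infty|p|^2dx\le m_2/(2\eta)$.

{\rm(c)} $\|\vp(z)\|\le\E^{-2\eta}+2\int_0^1\E^{-2\eta x}|v|\,dx$.

{\rm(d)} If $v=\wt v$ on $[0,\ve]$, then $\vp-\wt\vp=O(\E^{-2\ve\eta})$.
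\end{Lemma}

\begin{proof}
(a) By \eqref{xid}, $E\ge0$ implies $y\in L^2$. Conversely, if $y\in L^2$, then $E$ is monotone and summable, so $E(x)=2\eta\int_x^\infty N\ge0$. The initial values of such solutions therefore form a $j$-nonnegative subspace, whose dimension is at most $m_1$. This gives the equivalence. The estimate follows from $E_x\le-2\eta E$.

(b) Let $\Phi(x)$ be the Weyl function of $v(x+\cdot)$. By (a), $u(x,z)\col I\vp$ and $\col I{\Phi(x)}$ have the same range. Hence $p$ is a left multiple of $\begin{bmatrix}-\Phi&I\end{bmatrix}$, and $pjp^*\le0$. Now integrate $(pjp^*)_x=2\eta pp^*$ and use $p(0)jp(0)^*\ge-I$.

(c), (d) The same equality of ranges gives $(\E^{2\I zx}\Phi)_x=-\I\E^{2\I zx}(v^*+\Phi v\Phi)$. Integrate this over $[0,1]$ to get (c). For (d), apply Gronwall's inequality to $\E^{2\I zx}(\Phi-\wt\Phi)$ on $[0,\ve]$.
\end{proof}

\subsection{Auxiliary linear systems for dNLS}

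From now on $v$, $u$ and $\vp$ also depend on $t$. Let $J$ be an interval containing $0$. We call $v$ \emph{regular} on $J\times[0,a)$ if $v$, $v_x$, $v_{xx}$ are continuous and $v_t\in L^1_{\loc}([0,a);C(J'))$ for each compact $J'\subset J$. Solutions on $\cD$ are regular. For a regular $v$, which need not be a solution, put
\begin{gather}
e=\I v_t+\tfrac12v_{xx}-vv^*v,\qquad
\cE(x,t,z)=\int_0^xu(x,x';t,z)\off{e}{e^*}(x',t)\,u(x',x;t,z)\,dx',\notag\\
R_t=F(0,t,z)R,\qquad R(0,z)=I_m,\qquad Y(x,t,z)=u(x,t,z)R(t,z).\label{Y}
\end{gather}
The quantities $N,E,\ell,\dots$ now refer to $y=Yc$ with a constant vector $c\ne0$.

Since $G(\bar z)^*j+jG(z)=0=F(\bar z)^*j+jF(z)$, we have $Y(x,t,\bar z)^*jY(x,t,z)=j$. In particular, at $z=0$ the block $Y_{11}$ is invertible and $\|Y_{21}Y_{11}^{-1}\|<1$. Define, at $z=0$,
\[
B=vY_{21}Y_{11}^{-1},\qquad b=\tr B,\qquad q=|v|^2+\tfrac12\Re\tr B^2 .
\]
Since $|B|\le|v|$, we obtain
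\begin{equation}\label{coer}
|b|\le\sqrt{m_1}\,|v|,\qquad \tfrac12|v|^2\le q\le\tfrac32|v|^2 .
\end{equation}

\begin{Lemma}\label{ids}
For a regular $v$ we have $Y_t=(F+\cE)Y$ and, in the sense of distributions,
\begin{align}
Y_t+\tfrac12(VY)_x+\I j\big(z^2+\tfrac32zV+V^2\big)Y&=\cE Y,\label{i1}\\
(Y^*Y)_t+\big(Y^*(2\xi+V)Y\big)_x&=Y^*(\cE+\cE^*)Y,\label{i2}\\
\ell_t+\gamma_x+(2\xi+\gamma)\ell_x&=O(\|\cE\|),\label{i3}\\
(\Re b)_t+\tfrac12(\Im b)_{xx}+q_x&=\partial_x\,O(\|\cE\|).\label{i4}
\end{align}
\end{Lemma}

\begin{proof}
Multiplying out gives $G_t-F_x+GF-FG=\I jV_t+\frac12V_{xx}-V^3=\off e{e^*}$. The function $\Delta=Y_t-FY$ vanishes at $x=0$ and satisfies $\Delta_x=G\Delta+\off e{e^*}Y$. Hence $\Delta=\cE Y$.

Substituting $V_xY=(VY)_x-VGY$ gives \eqref{i1}. Formula \eqref{i2} follows from
\[
F+F^*=4\xi\eta j-2\I\xi jV-V_x,\qquad G+G^*=-2\eta j+2\I jV,\qquad G^*V+VG=-2\I\xi jV .
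\]
Applying \eqref{i2} to $c$ and dividing by $N$ gives \eqref{i3}. Finally, at $z=0$,
\[
(Y_{11})_x=\I BY_{11},\qquad (Y_{11})_t=\big(-\tfrac12B_x-\tfrac\I2B^2-\I vv^*+O(\|\cE\|)\big)Y_{11}.
\]
So a continuous branch $S$ of $\arg\det Y_{11}$ satisfies $S_x=\Re b$ and $S_t=-\frac12\Im b_x-q+O(\|\cE\|)$. This yields \eqref{i4}.
\end{proof}

The next definition lets us treat classical and weak solutions together.

\begin{Definition}\label{frame}
Let $J=[0,\infty)$ or $J=\BR$, and let $v\in L^3_{\loc}(J\times[0,a))$. An $m\times m$ matrix function $Y(x,t,z)$ is a \emph{frame} for $v$ if the following conditions hold.
\begin{enumerate}
\item[(F1)] For each $z\in\BC$, $Y$ and $Y^{-1}$ are locally bounded, and $t\mapsto Y(\cdot,t,z)$ is continuous from $[0,a)$ to $L^2_{\loc}(J)$.
\item[(F2)] For all $t$ in a set of full measure (the \emph{good times}), $v(\cdot,t)\in L^3_{\loc}(J)$ and $Y=u(x,t,z)R(t,z)$, where $R$ is entire in $z$ and $R(t,\bar z)^*jR(t,z)=j$.
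\item[(F3)] Identities \eqref{i1}, \eqref{i3} and \eqref{i4} hold in distributions with zero right-hand sides.
\end{enumerate}
\end{Definition}

For a solution on $\cD$, formula \eqref{Y} gives a frame, and all times are good. For any frame, any $0\le t_1\le t_2<a$ and any test function $\psi(x)\ge0$ supported inside $J$, (F1) and \eqref{i3} give
\begin{equation}\label{avg}
\int\psi\ell\,dx\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big(\psi'\gamma-\psi(2\xi+\gamma)\ell_x\big)\,dx\,dt .
\end{equation}
Since $|\ell_x|\le2|\eta|+2|v|$, it follows that
\begin{equation}\label{avg2}
\Big|\int\psi\ell\,dx\Big|_{t_1}^{t_2}\Big|\le C\int_{t_1}^{t_2}\!\!\int\big(|\psi'||v|+\psi(|z|^2+|v|^2)\big)\,dx\,dt .
\end{equation}

\section{Evolution of the Weyl function}\label{s3}

The description of the evolution of Weyl functions by linear-fractional transformations goes back to \cite{SaL}. For bounded solutions of \eqref{nls} it was proved in \cite{Sa15}, see also \cite[Theorem~2.7]{Sa16}. We replace boundedness by an estimate which holds automatically. This is reminiscent of the results of Widder \cite{Wi} and of Aronson and Caffarelli \cite{AC} on nonnegative solutions of parabolic equations. Conservation laws of the type \eqref{i4} are classical, and related laws were applied to non-decaying solutions in \cite{Kl}. We combine \eqref{i4} with the test function method of \cite{MP}.

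\begin{Proposition}\label{growth}
Let $v$ have a frame. For each compact interval $\Lambda\subset(0,a)$ there is $K$ such that
\begin{equation}\label{L3}
\int_\Lambda\int_0^L|v|^2\,dx\,dt\le KL^3,\qquad L\ge1 .
\end{equation}
\end{Proposition}

\begin{proof}
Take $\theta\in C_c^\infty(0,a)$ with $0\le\theta\le1$ and $\theta=1$ on $\Lambda$. Put $Q(x)=\int\theta^2q\,dt$. We test \eqref{i4} with $\theta(t)^2\Psi(x)$, where $\Psi\in C_c^\infty(\BR_+)$. By \eqref{coer} and the Cauchy--Schwarz inequality in $t$,
\begin{equation}\label{test}
-\int Q\Psi'\,dx\le C\int Q^{1/2}\big(|\Psi|+|\Psi''|\big)\,dx .
\end{equation}
Let $\kappa$ be smooth and nonincreasing, with $\kappa=1$ on $(-\infty,1]$ and $\kappa=0$ on $[2,\infty)$. Let $\alpha$ be smooth, with $\alpha=0$ near $0$ and $\alpha=1$ on $[1,\infty)$. Choose $\Psi(x)=\alpha(x)\int_x^\infty\kappa(x'/L)^2dx'$.

On $[0,1]$ the functions $\Psi,\Psi',\Psi''$ are $O(L)$. On $[1,\infty)$ we have $-\Psi'=\kappa(x/L)^2$ and $|\Psi|+|\Psi''|\le CL\kappa(x/L)$. Thus the finite quantity $X=\int_1^\infty Q(x)\kappa(x/L)^2dx$ satisfies
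\[
X\le CL+CL\int_1^{2L}Q^{1/2}\kappa(x/L)\,dx\le CL+CL^{3/2}X^{1/2}.
\]
Hence $X\le CL^3$, and \eqref{L3} follows from \eqref{coer}.
\end{proof}

\begin{Theorem}\label{evol}
Let $v$ have a frame and let $z\in\BC_+$. Then the subspace
\[
\cW_+(z)=\{c\in\BC^m\colon Y(\cdot,t,z)c\in L^2(\BR_+)\}
\]
is the same for $t=0$ and for all good times $t$. In particular, every solution on $\cD$ satisfies
\begin{equation}\label{lft}
\vp(t,z)=\big(R_{21}(t,z)+R_{22}(t,z)\vp(0,z)\big)\big(R_{11}(t,z)+R_{12}(t,z)\vp(0,z)\big)^{-1}.
\end{equation}
\end{Theorem}

\begin{proof}
Fix a compact interval $\Lambda\subset(0,a)$ and good times $t_1,t_2\in\Lambda$. By Lemma~\ref{basic}(a), the subspaces at $t_1$ and $t_2$ coincide exactly when the holomorphic function
\[
W(z)=\begin{bmatrix}-\vp(t_2,z)&I\end{bmatrix}R(t_2,z)R(t_1,z)^{-1}\col I{\vp(t_1,z)}
\]
vanishes. Take a unit vector $h\in\BC^{m_1}$ and put $y=Yc$ with $c=R(t_1,z)^{-1}\col I{\vp(t_1,z)}h$. Let $p$ be the function of Lemma~\ref{basic}(b) at time $t_2$. Then $Wh=p(x)y(x,t_2)$ for every $x$.

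Fix a probability density $\psi\in C_c^\infty(1,2)$ and put $\psi_L(x)=L^{-1}\psi(x/L)$. For $L,\eta\ge1$, Jensen's inequality and Lemma~\ref{basic} give
\[
\int\psi_L\,\ell(x,t_1)\,dx\le-2\eta L+C,\qquad \int\psi_L\log|p|^2\,dx\le C .
\]
We average the inequality $2\log|Wh|\le\log|p(x)|^2+\ell(x,t_2)$ against $\psi_L$, and pass from $t_2$ to $t_1$ by \eqref{avg2} and \eqref{L3}. The result is
\[
2\log|W(z)h|\le-2\eta L+C_0\big(|t_2-t_1|\,|z|^2+L^2\big)+C,
\]
where $C_0$ and $C$ depend only on $v$ and $\Lambda$.

Suppose that $|t_2-t_1|\le1/(8C_0^2)$. For large $z$ in the sector $\eta\ge|z|/2$, choose $L=|z|/(2C_0)$. Then $\|W(z)\|\le C\exp(-|z|^2/(16C_0))$. The sector has opening $2\pi/3>\pi/2$, so $W\equiv0$ by the Phragm\'en--Lindel\"of principle. A chain of such short steps joins any two good times in $(0,a)$. Thus they all give the same $m_1$-dimensional subspace $\cW$.

By (F1), the identity $E_x=-2\eta N$ persists at $t=0$, and so does the inequality $E\ge0$ for $c\in\cW$. Therefore $\cW$ is contained in the subspace at $t=0$. On the latter subspace the forms $Y(x,0,z)^*jY(x,0,z)$ are nonnegative, as in Lemma~\ref{basic}(a), so its dimension is at most $m_1$. Hence the two subspaces coincide.

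For a solution on $\cD$ we have shown that $R(t,z)\col I{\vp(0,z)}$ and $\col I{\vp(t,z)}$ have the same range. This is \eqref{lft}.
\end{proof}

\begin{Remark}\label{example}
The exponent in \eqref{L3} is sharp. The scalar function
\[
v(x,t)=\frac{x}{3(t+1)}\exp\frac{\I x^2}{3(t+1)}
\]
is an unbounded solution of \eqref{nls}, and its boundary values are analytic.
\end{Remark}

\begin{Remark}\label{mirror}
For $J=\BR$, Lemma~\ref{basic}, Proposition~\ref{growth} and Theorem~\ref{evol} have mirror versions on $(-\infty,0]$, with the same proofs. For $z\in\BC_+$, the solutions which are square summable at $-\infty$ are those with $E\le0$. Their values at a fixed point form the range of a matrix $\col{\vp_-}{I}$, where $\vp_-\to0$ as $\eta\to\infty$. We denote the corresponding time-independent subspace by $\cW_-(z)$.
\end{Remark}

\section{NLS with one quasi-analytic boundary condition}\label{s4}

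For decaying data, the Dirichlet problem for NLS is well posed, see, e.g., \cite{CB,FIS,Ho}. In that setting the two boundary values are tied by Fokas's global relation, which Boutet de Monvel, Fokas and Shepelsky \cite{BFS} reduced to Volterra equations. Theorem~\ref{evol} supplies a substitute for the global relation which is valid for all solutions. We analyse it by representing solutions of a Riccati equation as Laplace transforms, in the spirit of Simon \cite{Si}.

\begin{Notation}
The symbol $\cB$ denotes one fixed boundary operator. It is either $\cB v=v(0,t)$ (the Dirichlet case, in which we set $\beta=0$), or $\cB v=v_x(0,t)-\beta v(0,t)$ with $\beta\in\BR$ (the Robin case, which includes the Neumann case). We put
\[
\cR(F,\vp)=\begin{bmatrix}-\vp&I\end{bmatrix}F\col I\vp,\qquad \lambda=2\I z^2 .
\]
For $\Re\lambda>0$ we use the branch $z=\E^{3\pi\I/4}(\lambda/2)^{1/2}\in\BC_+$.
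\end{Notation}

By \eqref{lft}, every solution on $\cD$ satisfies
\begin{equation}\label{ric}
\vp_t=\cR(F(0,t,z),\vp).
\end{equation}

\begin{Theorem}\label{ibvp}
If two solutions on $\cD$ satisfy $v(x,0)=\wt v(x,0)$ and $\cB v=\cB\wt v$, then $v=\wt v$.
\end{Theorem}

\begin{proof}
Fix $T<a$ and put $g=v(0,t)$, $r=v_x(0,t)-\beta g$. It suffices to show that $g=\wt g$ and $r=\wt r$ on $[0,T]$. Then $R=\wt R$, and \eqref{lft} and Proposition~\ref{weyl} give $v=\wt v$.

\emph{Step 1: removing the term of order $z$ from $F$.} Set
\[
P=\begin{bmatrix}I&0\\ -\big(\frac1{2z}+\frac{\I\beta}{4z^2}\big)g^*&I\end{bmatrix}
\begin{bmatrix}I&-\big(\frac1{2z}-\frac{\I\beta}{4z^2}\big)g\\0&I\end{bmatrix}.
\]
Both $P$ and $P^{-1}$ are polynomials in $1/z$. Expanding at $x=0$, we find $P^{-1}FP-P^{-1}P_t=-\I z^2j+\cF$ with
\begin{equation}\label{cF}
\cF=-\frac12\off r{r^*}+\frac1{2z}\off{g'}{g'^*}+\frac1z\Gamma_1(g,r)+\frac1{z^2}\Gamma_2(g,g').
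\end{equation}
Here $\Gamma_1$ and $\Gamma_2$ are polynomials in $1/z$, the entries of their arguments, and the conjugates of these entries.

For large $z\in\BC_+$ and $t\le T$, the range of $P^{-1}\col I\vp$ is the range of a matrix $\col I\chi$ with $\|\chi\|\le2$. By \eqref{ric},
\begin{equation}\label{ric2}
\chi_t=\lambda\chi+\cR(\cF,\chi).
\end{equation}
Moreover $\chi=\wt\chi$ at $t=0$, since the initial conditions coincide.

\emph{Step 2: Laplace transforms.} Let $\cA_\sigma$ consist of the matrix functions $f=f_0+\int_0^\infty\E^{-\lambda\tau}\check f(\tau)\,d\tau$ on $\Re\lambda\ge\sigma$, where $f_0$ is constant, with the norm
\[
|f|_\sigma=|f_0|+\int_0^\infty\E^{-\sigma\tau}|\check f(\tau)|\,d\tau<\infty .
\]
This norm is complete, submultiplicative, and dominates $\sup|f|$. Also $|1/z|_\sigma=(2/\sigma)^{1/2}$. For $f\in C([0,T];\cA_\sigma)$, the function $t\mapsto\int_t^T\E^{-\lambda(s-t)}f(s)\,ds$ belongs to the same space. Its constant term is zero, and its norm at $t$ is at most $\int_t^T\E^{-\sigma(s-t)}|f(s)|_\sigma ds$.

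Below, $\sigma$ is large and the constants $C$ do not depend on it. By the contraction principle, the equation
\[
\chi^\circ(t)=-\int_t^T\E^{-\lambda(s-t)}\cR\big(\cF(s),\chi^\circ(s)\big)\,ds
\]
has a solution with $|\chi^\circ(t)|_\sigma\le C/\sigma$. Both $\chi$ and $\chi^\circ$ are bounded solutions of \eqref{ric2}. Gronwall's inequality, applied backwards from $T$ to $\E^{-\lambda t}(\chi-\chi^\circ)$, gives $|\chi(0)-\chi^\circ(0)|\le C\E^{-T\Re\lambda}$. The same holds for $\wt v$. Therefore $d(t)=\E^{-\lambda t}(\chi^\circ(t)-\wt\chi^\circ(t))$ satisfies
\begin{equation}\label{glob}
|d(0)|\le C\E^{-T\Re\lambda},\qquad\Re\lambda\ge\sigma .
\end{equation}

\emph{Step 3: the Volterra estimate.} Subtracting the equations for $\chi^\circ$ and $\wt\chi^\circ$, we get
\begin{gather}
d(t)=-\int_t^T\E^{-\lambda s}\Sigma(s)\,ds-\int_t^T\cL(s)d(s)\,ds,\label{volt}\\
\Sigma=\cR(\cF-\wt\cF,\chi^\circ),\qquad
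\cL d=(\wt\cF_{22}-\wt\chi^\circ\wt\cF_{12})d-d(\wt\cF_{11}+\wt\cF_{12}\chi^\circ).\notag
\end{gather}
By \eqref{cF}, the norm of $\cL(s)$ on $\cA_\sigma$ is at most $C\sigma^{-1/2}$.

In the Dirichlet case put $h=r-\wt r$ and $\zeta=-2$. In the Robin case put $h=g'-\wt g'$ and $\zeta=2z$. Let $X=\int_0^T\E^{-\sigma s}|h|\,ds$. In both cases $\int_0^T\E^{-\sigma s}|g-\wt g|\,ds\le X/\sigma$, because $g(0)=\wt g(0)$. So \eqref{cF} gives
\[
\zeta\Sigma=h^*+\Sigma_1,\qquad \int_0^T\E^{-\sigma s}|\Sigma_1(s)|_\sigma\,ds\le C\sigma^{-1/2}X .
\]
Multiply \eqref{volt} by $\zeta$ and solve it by a Neumann series in $C([0,T];\cA_\sigma)$. For each fixed $\lambda$ the equation has only one solution, so the sum of the series is $\zeta d$. Thus $\zeta d(0)\in\cA_\sigma$ and
\[
\Big|\zeta d(0)+\int_0^T\E^{-\lambda s}h(s)^*\,ds\Big|_\sigma\le C\sigma^{-1/2}X .
\]
By \eqref{glob} and the Paley--Wiener theorem, the inverse Laplace transform of $\zeta d(0)$ vanishes on $(0,T)$. Hence the left-hand side is at least $X$. For large $\sigma$ this forces $h=0$, and so $g=\wt g$, $r=\wt r$.
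\end{proof}

We say that $f$ \emph{has a Taylor expansion at $0$} if there are constants $f_k$ such that $f(t)=\sum_{k<n}f_kt^k+O(t^n)$ as $t\downarrow0$, for every $n$. The next statement replaces \cite[Proposition~3.2]{Sa16}. It requires no additional smoothness of $v$ away from the boundary.

\begin{Proposition}\label{taylor}
Let $v$ and $\wt v$ be solutions on $\cD$ whose initial values agree on some interval $[0,\ve]$. If the functions $h_0=(v-\wt v)(0,t)$ and $h_1=(v_x-\wt v_x)(0,t)$ have Taylor expansions at $0$, then all their Taylor coefficients vanish.
\end{Proposition}

\begin{proof}
Fix $0<T<a$ and let $\lambda\to+\infty$ along the real axis, so that $\eta=|z|/\sqrt2$. By Lemma~\ref{basic}(c), $\vp$ and $\wt\vp$ are $O(1/|z|)$ uniformly on $[0,T]$. Thus, by \eqref{ric}, $\delta=\vp-\wt\vp$ satisfies $\delta_t=\lambda\delta+\cL\delta+\Sigma$, where the linear map $\cL(t,z)$ is uniformly bounded and
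\[
\Sigma=\cR(F-\wt F,\vp)=\I zh_0^*-\tfrac12h_1^*+O\big(|h_0|/|z|+|h_1|/|z|^2\big).
\]
Define $U$ by $U_t=-U\cL$, $U(0)=\mathrm{Id}$. Then $U=\mathrm{Id}+O(t)$ and
\begin{equation}\label{watson}
\int_0^T\E^{-\lambda t}U\Sigma\,dt=\E^{-\lambda T}U(T)\delta(T,z)-\delta(0,z).
\end{equation}
By Lemma~\ref{basic}(d), the right-hand side decays faster than any power of $\lambda$.

Suppose that the coefficients of order less than $k$ vanish, so that $h_i=a_it^k+O(t^{k+1})$ for $i=0,1$. Then the left-hand side of \eqref{watson} equals
\[
k!\,\lambda^{-k-1}\big(\I za_0^*-\tfrac12a_1^*+O(1/|z|)\big).
\]
Hence $a_0=a_1=0$, and the claim follows by induction.
\end{proof}

To prove sharpness we need a standard construction of small solutions.

\begin{Lemma}\label{exist}
Let $m_1=m_2=1$, $n\ge1$ and $0\le t_0<a$. Let $f\in C^{n+3}((-\infty,a])$ vanish for $t\le t_0$. For small $\ve>0$ there is a bounded solution on $\cD$ which vanishes for $t\le t_0$, satisfies $\cB v=\ve f$, and has both boundary values in $C^n$.
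\end{Lemma}

\begin{proof}
Let $A$ be the self-adjoint operator $\partial_x^2$ in $L^2(\BR_+)$ with the condition $\cB w=0$. Its form domain $X$ is $H^1_0$ in the Dirichlet case and $H^1$ in the Robin case, and $\E^{\I tA/2}$ is a strongly continuous group on $X$. Put $g=\ve f$ and take a smooth compactly supported $\theta(x)$ equal to $1$ near $0$. Define $v_1=\theta\,\big(g+x^2(|g|^2g-\I g')\big)$ in the Dirichlet case and $v_1=\theta xg$ in the Robin case. Then $\cB v_1=g$, and
\[
\mathcal N(t,w)=-(v_1)_t+\tfrac\I2(v_1)_{xx}-\I|v_1+w|^2(v_1+w)
\]
belongs to $X$ for $w\in X$. It is a cubic polynomial in $w,\bar w$, and its coefficients are of class $C^{n+1}$ in $t$. Apart from the term $-\I|w|^2w$, they are $O(\ve)$. Hence
\[
w(t)=\int_0^{a}\E^{\I sA/2}\mathcal N\big(t-s,w(t-s)\big)\,ds
\]
is a contraction on a small ball in the space of $C^{n+1}$ functions $(-\infty,a]\to X$ which vanish for $t\le t_0$. Its fixed point satisfies $Aw=-2\I(w_t-\mathcal N)$, so $w$ is of class $C^n$ with values in $H^3$. Take $v=v_1+w$.
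\end{proof}

Given positive numbers $M_k$, the class $C(\{M_k\})$ consists of the $f\in C^\infty([0,a))$ such that $|f^{(k)}|\le c^{k+1}M_k$ for some $c=c(f)$ and all $k\ge0$. It is a vector space. It is \emph{quasi-analytic} if no nonzero member vanishes at a point together with all its derivatives. We can now state the main theorem.

\begin{Theorem}\label{main}
Fix $\cB$, and fix a class $C(\{M_k(i,l)\})$ for each $i\le m_1$, $l\le m_2$. Consider all solutions of \eqref{nls} on $\cD$ such that
\begin{enumerate}
\item[\rm(a)] each entry $(\cB v)_{il}$ belongs to $C(\{M_k(i,l)\})$;
\item[\rm(b)] $v(0,t)$ and $v_x(0,t)$ have Taylor expansions at $t=0$.
\end{enumerate}
These solutions are uniquely determined by their initial values $v(x,0)$ if and only if all the classes are quasi-analytic.

If {\rm(b)} is replaced by the condition $v(0,\cdot),v_x(0,\cdot)\in C^n$ with some finite $n$, then uniqueness fails, even among bounded solutions with polynomial $\cB v$.
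\end{Theorem}

\begin{proof}
Let the classes be quasi-analytic, and let $v$ and $\wt v$ have the same initial value. By Proposition~\ref{taylor}, all derivatives of $\cB v-\cB\wt v$ vanish at $t=0$. Hence $\cB v=\cB\wt v$, and $v=\wt v$ by Theorem~\ref{ibvp}.

Suppose that the class with indices $(i,l)$ is not quasi-analytic. It contains a nonzero function all of whose derivatives vanish at some point. Replace this function by zero on one side of that point, and reflect or translate it if necessary. We obtain a nonzero $f$ in the class which vanishes for $t\le t_0$, for some $t_0>0$. Place the solution of Lemma~\ref{exist} in the entry $(i,l)$ and zeros elsewhere. This gives a nonzero solution of \eqref{nls} which satisfies (a) and (b) and has the same initial value as $v\equiv0$.

For the last assertion, take $n\ge1$ and apply Lemma~\ref{exist} with $f=\max(t,0)^{n+4}$.
\end{proof}

When both boundary values are quasi-analytic, as in \cite{Sa16}, much less than the whole initial condition is needed.

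\begin{Corollary}
Among the solutions on $\cD$ for which the entries of $v(0,t)$ and $v_x(0,t)$ belong to given quasi-analytic classes, each solution is determined by the restriction of $v(x,0)$ to an arbitrarily short interval $[0,\ve]$.
\end{Corollary}

\begin{proof}
Proposition~\ref{taylor} gives $h_0=h_1=0$. Then $\Sigma=0$ in \eqref{watson}, so $\delta(0,z)=O(\E^{-2T|z|^2})$ on the ray $\arg z=3\pi/4$. A bounded holomorphic function on $\BC_+$ with such decay is zero. Now apply \eqref{lft} and Proposition~\ref{weyl}.
\end{proof}

\section{Weak solutions on the line}\label{s5}

For the scalar cubic NLS, unconditional uniqueness in $C_tH^{1/6}$ was proved on the circle by Guo, Kwon and Oh \cite{GKO} and on the line by Kwon, Oh and Yoon \cite{KOY}. For non-decaying solutions, Kotani, Wang, Xu and Zhang \cite{KWXZ} prove uniqueness among classical solutions with $v$ and $v_x$ bounded, and Klaus \cite{Kl} proves it in $C_tM^{\infty,1}$. All these classes are contained in $L^3_{\loc}$. (The results of \cite{GKO,KOY,KWXZ} also cover the focusing sign, which ours do not.) Below $L^3$ the cubic term has to be given a generalized meaning, and then uniqueness fails in $C_tL^p$ on the circle for every $p<3$, as shown by Peng \cite{Pe}.

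\begin{Definition}
A \emph{weak solution} with initial value $v_0$, where $v_0$ is a matrix distribution on $\BR$, is a function $v\in L^3_{\loc}(\BR\times[0,a))$ such that
\[
\iint\big(2\psi_tv+\I\psi_{xx}v-2\I\psi\,vv^*v\big)\,dx\,dt+2\langle v_0,\psi(\cdot,0)\rangle=0
\qquad\text{for all }\psi\in C_c^\infty(\BR\times[0,a)).
\]
\end{Definition}

We shall construct a frame for every weak solution. As in the work of Chapouto, Killip and Vi\c san on bounded solutions of KdV \cite{CKV}, we regard a mollified solution as a solution of a forced equation. The difficulty is to bound the fundamental solutions uniformly in $t$. Indeed, $\int|v(x,t)|\,dx$ need not be bounded, and the space-time $L^3$ norm is scale invariant. The next two lemmas provide the bound. In them $\Omega=[-1,1]\times[0,1]$.

\begin{Lemma}\label{dini}
Let $v$ be regular on $\Omega$, $f=\I v_t+\frac12v_{xx}$, $\kappa\in C_c^\infty(-1,1)$ and $|x_0|\le\frac14$. Then
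\[
\int_0^{1/4}\Big|\int\kappa\Big(\frac{x-x_0}{\sqrt t}\Big)v(x,t)\,dx\Big|\,\frac{dt}t\le C_\kappa\big(\|f\|_{L^1(\Omega)}+\|v\|_{L^3(\Omega)}\big).
\]
\end{Lemma}

\begin{proof}
Fix $t\le\frac14$. For $s\ge t$, let $k(x,s)$ be the Schwartz solution of $k_s=-\frac\I2k_{xx}$ with $k(x,t)=\kappa((x-x_0)/\sqrt t)$. Scaling and the explicit formula for the free propagator give, for every $n$,
\begin{equation}\label{kernel}
|k|+\sqrt t\,|k_x|\le C_n(t/s)^{1/2}\big(1+|x-x_0|\sqrt t/s\big)^{-n}.
\end{equation}
Put $S=t^{3/4}$, so that $t\le S$ and $2S<1$. Take $\alpha\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac34,\frac34]$. Take a smooth $\theta(s)$ equal to $1$ for $s\le S$ and to $0$ for $s\ge2S$, with $0\le\theta\le1$ and $|\theta'|\le C/S$. Then
\[
\frac d{ds}\int\alpha\theta kv\,dx=\int\Big(-\I\alpha\theta kf+\alpha\theta'kv+\tfrac\I2\theta(2\alpha'k_x+\alpha''k)v\Big)\,dx .
\]
Integrate over $t\le s\le2S$. By \eqref{kernel}, the norm of $\theta'k$ in $L^{3/2}(dx\,ds)$ is at most $C(t/S)^{1/6}=Ct^{1/24}$. On the support of $\alpha'$ we have $|x-x_0|\sqrt t/s\ge t^{-1/4}/4$, so $|k|+|k_x|\le Ct$ there. Hence
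\[
\Big|\int k(x,t)v(x,t)\,dx\Big|\le C\int_t^1\!\!\int_{-1}^1(t/s)^{1/2}|f(x,s)|\,dx\,ds+Ct^{1/24}\|v\|_{L^3(\Omega)} .
\]
Now integrate against $dt/t$, using $\int_0^s(t/s)^{1/2}dt/t=2$.
\end{proof}

\begin{Lemma}\label{eps}
For each $K\ge1$ there is $\delta>0$ with the following property. Let $v$ be regular on $\Omega$, let $\|v\|_{L^3(\Omega)}+\|e\|_{L^1(\Omega)}\le\delta$, and let $\|u(x,x';t,0)\|\le K$ for $|x|,|x'|\le1$, $0\le t\le1$. Then $\|u(x,x';0,0)\|\le2$ for $|x|,|x'|\le\frac14$.
\end{Lemma}

\begin{proof}
Throughout, $z=0$, $\delta\le1$, and constants may depend on $K$. Let $Y$ be given by \eqref{Y}. Then $Y^*jY=j$ and $\|\cE\|\le C\epsilon(t)$, where $\epsilon(t)=\int_{-1}^1|e|\,dx$. Fix $|x_0|\le\frac14$ and a probability density $\psi_0\in C_c^\infty(-1,1)$. For $0<t\le\frac14$ put
\[
\psi=\frac1{\sqrt t}\,\psi_0\Big(\frac{x-x_0}{\sqrt t}\Big),\qquad H(t)=\int\psi\,Y^*Y\,dx,\qquad \Theta=H+jH^{-1}j .
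\]
The second term of $\Theta$ will cancel the part of $H'$ which is quadratic in $v$.

We have $\psi_t=-\big(\frac{x-x_0}{2t}\psi\big)_x$ and $(Y^*Y)_x=2\I Y^*jVY$. Together with \eqref{i2} this gives
\[
H'=\int Y^*AY\,dx+\int\psi\,Y^*(\cE+\cE^*)Y\,dx,\qquad A=\I\,\frac{x-x_0}t\,\psi\,jV+\psi_xV .
\]
The matrix $A$ is Hermitian and block off-diagonal. Its upper block is $t^{-1}\kappa((x-x_0)/\sqrt t)\,v$ with $\kappa(y)=\I y\psi_0(y)+\psi_0'(y)$. Put
\[
M(t)=\int A\,dx,\qquad w(t)=\int_{|x-x_0|\le\sqrt t}|v|\,dx .
\]
Then $\int\|A\|\,dx\le Cw/t$, and $w^3/t\le4\int_{-1}^1|v|^3dx$ by H\"older's inequality. Lemma~\ref{dini} with $f=vv^*v+e$ therefore shows that
\begin{equation}\label{small}
\int_0^{1/4}\varrho(t)\,dt\le C\delta,\qquad \varrho:=\|M\|+w^3/t+\epsilon .
\end{equation}

Write $Y=uY_0$ with $Y_0=Y(x_0,t)$ and $u=u(x,x_0;t,0)$. Since $u=I+\int_{x_0}^x\I jVu$, on the support of $\psi$ we have $u=I+O(w)$, and the diagonal blocks of $u$ are $I+O(w^2)$. Thus $H=Y_0^*UY_0$ and $H'=Y_0^*DY_0$, where
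\[
U=\int\psi\,u^*u\,dx,\qquad D=\int u^*Au\,dx+O(\epsilon)=M+O(w^2/t+\epsilon).
\]
Here $K^{-2}I\le U\le K^2I$, and so $U^{-1}=I+O(\min(1,w))$. The off-diagonal part of $u^*Au$ is $A+O(w^2\|A\|)$. Hence $\|D-jDj\|\le C\varrho$. Using $Y_0^{-1}=jY_0^*j$, we obtain
\[
\Theta=Y_0^*(U+jU^{-1}j)Y_0,\qquad \Theta'=Y_0^*\big(D-jU^{-1}DU^{-1}j\big)Y_0 ,
\]
and
\[
\|D-jU^{-1}DU^{-1}j\|\le\|D-jDj\|+C\min(1,w)\|D\|\le C\varrho .
\]
Consequently $-C\varrho\,\Theta\le\Theta'\le C\varrho\,\Theta$.

Choose $t_1\in[\frac18,\frac14]$, independently of $x_0$, with $\int_{-1}^1|v(x,t_1)|\,dx\le C\delta$. For every vector $c$ we then have $c^*\Theta(t_1)c=(2+O(\delta))|Y(0,t_1)c|^2$. On the other hand, $c^*\Theta(t)c\to2|Y(x_0,0)c|^2$ as $t\downarrow0$. By \eqref{small} and Gronwall's inequality,
\[
|Y(x_0,0)c|^2=(1+O(\delta))\,|Y(0,t_1)c|^2 .
\]
Comparing two points $x_0$ proves the lemma for small $\delta$.
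\end{proof}

\begin{Proposition}\label{frames}
Every weak solution has a frame. Two weak solutions with the same initial value have frames which coincide at $t=0$.
\end{Proposition}

\begin{proof}
Let $\rho_n(x)$ be standard mollifiers and put
\[
v^n=\rho_n*v_0+\frac\I2\int_0^t\big(\rho_n''*v-2\rho_n*(vv^*v)\big)\,ds .
\]
Then $v^n$ is regular. There is a set of full measure, which will be the set of good times, on which $v(\cdot,t)\in L^3_{\loc}$ and $v^n(\cdot,t)=\rho_n*v(\cdot,t)$ for all $n$. Moreover,
\[
v^n\to v\ \text{ in }L^3_{\loc},\qquad e^n=\rho_n*(vv^*v)-v^n(v^n)^*v^n\to0\ \text{ in }L^1_{\loc}.
\]
In particular, $|v^n|^3+|e^n|$ is uniformly integrable on compact subsets of $\BR\times[0,a)$.

\emph{Step 1: bounds for $u^n$.} For a point $P=(x,t)$, let $r_n(P)$ be the largest $r\le1$ such that $\|u^n(x',x'';t,0)\|\le2$ for all $x',x''\in[x-r,x+r]$. For fixed $n$ it has a positive lower bound on each compact set. We claim that this bound can be chosen independently of $n$.

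Suppose that $P$ lies in a given compact set and that $r=r_n(P)$ is smaller than some $r_0$. Consider the box $[x-8r,x+8r]\times[t,t+64r^2]$. If $r_n\ge r/2$ at all its points, then $\|u^n\|\le2^{16}$ in the box. The scaling $v\mapsto sv(sx,s^2t)$ preserves $\|v\|_{L^3}$, $\|e\|_{L^1}$ and the matrices $u$ at $z=0$. So, if $r_0$ is small enough (independently of $n$), Lemma~\ref{eps} gives $r_n(P)\ge2r$, which is false. Hence the box contains a point $P_1$ with $r_n(P_1)<r/2$.

Repeating the argument, we find points $P_k$ with $r_n(P_k)<2^{-k}r$. All the boxes involved lie in $[x-16r,x+16r]\times[t,t+128r^2]$, and hence in a fixed compact subset of $\BR\times[0,a)$, so one $r_0$ serves at every step. This contradicts the positive lower bound for fixed $n$. Thus $r_n(P)\ge r_0$, as claimed.

It follows that $u^n(x,x';t,0)$ is bounded on compact sets, uniformly in $n$. The same is true locally uniformly in $z$, by Gronwall's inequality applied to
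\[
u^n(x,x';t,z)=u^n(x,x';t,0)+\I z\int_{x'}^xu^n(x,s;t,0)\,j\,u^n(s,x';t,z)\,ds .
\]
Therefore $\cE^n\to0$ in $L^1_{\loc}$ for each $z$.

\emph{Step 2: passing to the limit.} Let $\psi\in C_c^\infty(\BR)$ be a probability density, and let $J'$ be a compact interval containing $0$ and its support. By Step~1, the values of $N^n=|Y^nc|^2$ at different points of $J'$ are uniformly comparable. So \eqref{i2} gives
\[
\Big|\frac d{dt}\log\int\psi N^n\,dx\Big|\le C\Big(1+\int_{J'}\big(|v^n|+|e^n|\big)\,dx\Big).
\]
Since $Y^n(0,0,z)=I$, both $Y^n$ and $(Y^n)^{-1}$ are uniformly bounded on compact sets of $(x,t,z)$.

By \eqref{i1} and analyticity in $z$, the functions $\int\psi Y^ndx$ are locally equicontinuous in $(t,z)$ for each test function $\psi$. Along a subsequence, therefore, $Y^n(\cdot,t,z)$ converges weakly in $L^2_{\loc}$ for every $(t,z)$. The limit $Y$ is weakly continuous in $t$.

At a good time, $u^n\to u$ locally uniformly. Hence $R^n(t,z)$ converges, $Y^n\to Y=uR$ locally uniformly in $x$, and (F2) follows from Vitali's theorem. Thus $Y^n\to Y$ almost everywhere, with local bounds on $Y^n$ and $(Y^n)^{-1}$. Since also $v^n\to v$ in $L^3_{\loc}$ and $\cE^n\to0$ in $L^1_{\loc}$, we may pass to the limit in \eqref{i1}, \eqref{i3} and \eqref{i4}. This gives (F3).

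By $Y_x=GY$ and \eqref{i1}, for $T<a$ and each test function $\psi(x)$ we have $\psi Y\in L^3(0,T;H^1)$ and $(\psi Y)_t\in L^{3/2}(0,T;H^{-1})$. These two inclusions imply $\psi Y\in C([0,T];L^2)$, see \cite[Proposition~III.1.2]{Sh}. This gives (F1).

Finally, $Y^n(\cdot,0,z)$ depends only on $v_0$. For two solutions we use a common subsequence.
\end{proof}

In the proof below we compare two frames along the Weyl directions of both half-lines. For classical solutions this idea appears in \cite[Lemma~12]{Zh}.

\begin{Theorem}\label{cauchy}
Two weak solutions $v,\wt v\in L^3_{\loc}(\BR\times[0,a))$ of \eqref{nls} with the same initial value coincide almost everywhere.
\end{Theorem}

\begin{proof}
Take frames which coincide at $t=0$. By Theorem~\ref{evol} and Remark~\ref{mirror}, they have the same subspaces $\cW_\pm(z)$. Also $\ell=\wt\ell$ at $t=0$ for every $c$. Fix $x_0\in\BR$ and a time $t$ which is good for both solutions, and consider the entire function
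\[
Z(z)=\wt Y(x_0,t,z)\,Y(x_0,t,z)^{-1}.
\]
The constants below may depend on $x_0$ and $t$, but not on $z$ or $c$. Fix a real $\kappa\in C_c^\infty(\BR)$ such that $\psi=\kappa^2$ has integral $1$.

\emph{Step 1: $Z$ has order at most two.} By \eqref{avg2} on $[0,t]$, the integral $\int\psi(\wt\ell-\ell)\,dx$ at time $t$ is $O(1+|z|^2)$. By \eqref{xid}, the same is true of $(\wt\ell-\ell)(x_0,t)$. Since $c$ is arbitrary, $\|Z(z)\|\le\exp(C(1+|z|^2))$.

\emph{Step 2: $Z$ is constant.} Let $\eta\ge|z|/2\ge1$ and $0\ne c\in\cW_\pm(z)$. At every good time we have $\pm\nu\ge0$ on $\BR$, and so $|\nu\mp1|\le\mu^2$. The last identity in \eqref{xid} yields
\[
\eta\mu^2\le-(\nu\mp1)_x+|v|^2/\eta .
\]
Multiply by $\kappa^2$, integrate by parts, and use $2|\kappa\kappa'|\mu^2\le\frac\eta2\kappa^2\mu^2+\frac2\eta\kappa'^2$. We obtain
\begin{equation}\label{mu}
\eta^2\int\kappa^2\mu^2\,dx\le4\int\big(\kappa'^2+\kappa^2|v|^2\big)\,dx ,
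\end{equation}
which holds for every real test function $\kappa$. By \eqref{xid},
\[
\ell_x=\mp2\eta+O(\eta\mu^2+|v|\mu),\qquad (2\xi+\gamma)\ell_x=\mp4\xi\eta+O(\eta^2\mu^2+|v|^2).
\]
In view of \eqref{avg} and \eqref{mu}, it follows that
\[
\int\psi\ell\,dx\Big|_0^t=\pm4\xi\eta t+O(1),\qquad
\ell(x,t)-\ell(x_0,t)=\mp2\eta(x-x_0)+O(1)\quad\text{on }\operatorname{supp}\psi .
\]
The same formulas hold for $\wt\ell$. Subtracting, we get $(\wt\ell-\ell)(x_0,t)=O(1)$.

Thus $Z$ is uniformly bounded on the two subspaces $Y(x_0,t,z)\cW_\pm(z)$. As $\eta\to\infty$ they tend to the two complementary coordinate subspaces, by Lemma~\ref{basic}(c) and Remark~\ref{mirror}. Hence $Z$ is bounded in the sector $\eta\ge|z|/2$. Exchanging $v$ and $\wt v$ shows that $Z^{-1}$ is bounded there too. Since $Z(\bar z)^*=jZ(z)^{-1}j$, the function $Z$ is also bounded in the conjugate sector. The two remaining sectors have opening $\pi/3<\pi/2$. By Step~1 and the theorems of Phragm\'en--Lindel\"of and Liouville, $Z$ does not depend on $z$.

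\emph{Step 3: $Z=I$.} We now let $x_0=x$ vary. The coefficient of $z$ in $Z_x=\wt GZ-ZG$ shows that $Z$ is block diagonal. What remains is $Z_x=\I j(\wt VZ-ZV)$, where the left side is block diagonal and the right side is block off-diagonal. So both sides vanish. For almost every $t$ we therefore have
\[
\wt Y=Z(t)Y,\qquad \wt VZ(t)=Z(t)V,\qquad jZ(t)=Z(t)j .
\]
Take $z=0$ and a test function $\psi$, and put $\Pi(t)=\int\psi Y\,dx$. By \eqref{i1}, $\Pi$ and $\wt\Pi$ are absolutely continuous, and almost everywhere $\wt\Pi=Z\Pi$ and $\wt\Pi'=Z\Pi'$.

Given $t_0\in[0,a)$, we can make $\Pi(t_0)$ invertible by concentrating $\psi$ near a suitable Lebesgue point of $Y(\cdot,t_0,0)$. Near $t_0$, the function $\wt\Pi\,\Pi^{-1}$ then has zero derivative and equals $Z$ almost everywhere. So $Z$ is almost everywhere equal to a constant. Taking $t_0=0$, where $\wt\Pi=\Pi$, we see that this constant is $I$. Hence $\wt V=V$.
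\end{proof}

\begin{Remark}
Theorem~\ref{cauchy} applies to periodic solutions, and so it gives uniqueness in $L^3$ on the circle. It also shows that the only weak solution with zero initial value is $v=0$, in contrast to the linear example in the introduction. We make no claim about existence. Proposition~\ref{growth} restricts the growth of every solution, and it would be interesting to describe the initial values for which a solution exists.
\end{Remark}

\end{document}
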